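# Quantization of Γ-Lie bialgebras without associators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enriquez and Halbout proved that Γ-Lie bialgebras can be quantized functorially over any field of characteristic zero. We give a short proof from first principles. The deformed coproduct is the holonomy of one explicit differential equation along a ray. The bialgebra axioms follow from three deformations of contours, and a linear projection ℂ → ℚ makes the formulas rational. The proof does not use the Etingof–Kazhdan theorem, associators, braided categories, Drinfeld doubles or cohomology.

## 1. Introduction

### The theorem

Let $K$ be a field of characteristic zero and $\Gamma$ any group. A *Γ-Lie bialgebra* is a Lie bialgebra $(\mathfrak a,\delta)$ over $K$, of any dimension, with an action $\theta$ of $\Gamma$ by Lie algebra automorphisms and elements $f_\gamma\in\wedge^2\mathfrak a$ such that

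- (i) $\theta_\gamma^{\otimes2}\delta(\theta_\gamma^{-1}x)=\delta(x)+[f_\gamma,x\otimes1+1\otimes x]$;
- (ii) $f_{\gamma\gamma'}=f_\gamma+\theta_\gamma^{\otimes2}f_{\gamma'}$;
- (iii) $(\delta\otimes\mathrm{id})f_\gamma+[f_\gamma^{13},f_\gamma^{23}]+\text{cyclic permutations}=0$.

Then $H=U(\mathfrak a)\rtimes\Gamma$ is a co-Poisson Hopf algebra, with $\delta(\gamma)=-f_\gamma(\gamma\otimes\gamma)$ (see §6). Put $H_\gamma=U(\mathfrak a)\gamma$, and let $\sigma$ denote the flip of tensor factors. The main theorem of [EH2] is the following.

**Theorem A.** *There is a bialgebra deformation $(H[[\hbar]],m_\hbar,\Delta_\hbar)$ of $H$ such that*
$$\Delta_\hbar-\sigma\Delta_\hbar=\hbar\delta+O(\hbar^2),\qquad m_\hbar(H_\gamma\otimes H_{\gamma'})\subset H_{\gamma\gamma'}[[\hbar]],\qquad \Delta_\hbar(H_\gamma)\subset H_\gamma^{\otimes2}[[\hbar]].$$
*It is functorial in $(\Gamma,\mathfrak a)$. It is given by a morphism of props, compatible with homomorphisms $\Gamma\to\Gamma'$.*

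We deduce this from a statement about all co-Poisson Hopf algebras $(H,m,\eta,\Delta,\varepsilon,S,\delta)$. A *monomial* is a composite of tensor products of these six maps and permutations. Its *shape* is the tuple of free-group words obtained by interpreting it in a group, with both $\Delta$ and $\delta$ read as $x\mapsto(x,x)$.

**Theorem B.** *There are universal series $m_\hbar=m+O(\hbar)$, $\Delta_\hbar=\Delta+O(\hbar)$, $S_\hbar=S+O(\hbar)$ with the following properties.*

1. *For every co-Poisson Hopf algebra in a ℚ-linear symmetric monoidal category, $(m_\hbar,\eta,\Delta_\hbar,\varepsilon,S_\hbar)$ satisfies the Hopf algebra axioms, and $\Delta_\hbar-\sigma\Delta_\hbar=\hbar\delta+O(\hbar^2)$.*
2. *In each series, the coefficient of $\hbar^d$ is a finite rational combination of monomials that contain $\delta$ exactly $d$ times and have the shape of the constant term.*

### Previous proofs

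The case $\Gamma=1$ is due to Etingof and Kazhdan [EK]. Enriquez and Halbout [EH2] build on it, on their cohomological quantization of twists [EH1], and on a study of compositions of twists.

Ševera [S] gave a much simpler construction for Lie bialgebras and their twists. Pulmann and Ševera [PS] extended it to all Poisson Hopf algebras. Up to duality and the bookkeeping of shapes, Theorem B is their theorem, and theirs is the simplest route to Theorem A that I know. That route has four ingredients:

1. the description of Poisson Hopf algebras by infinitesimally braided nerves;
2. Drinfeld associators and the braided categories they define [D];
3. Drinfeld's theorem that rational associators exist [D];
4. the recovery of a Hopf algebra from a braided nerve.

For $\Gamma=1$ and finite-dimensional real $\mathfrak a$, there is also a construction by configuration-space integrals [MW].

### What is new

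The contribution is the proof, which replaces the first three ingredients by short direct arguments.

1. All the classical input is a single operator on $H\otimes H$. Its Yang–Baxter equation is the Jacobi identity for $x$, $xy$, $xyz$ (§2).
2. The coproduct is a Knizhnik–Zamolodchikov (KZ) holonomy that converges without regularization and is strictly coassociative. No pentagon, hexagon or coherence theorem is needed (§3).
3. Rationality is reduced to a linear problem (§5).

Beyond basic Hopf algebra, we use only the homotopy invariance of flat holonomy and, for the prop formulation, the Poincaré–Birkhoff–Witt theorem.

Several ideas are borrowed. Recovering the product from coinvariants of $H^{\otimes3}$ is Ševera's idea [S]. The use of KZ asymptotics is Drinfeld's [D]; see [BRW] for an elementary account. Brackets of partial products are familiar from lattice integrable systems [STS]. Section 5 combines the invertibility argument of [EE] with the description of gradings by derivations, used for Carnot algebras in [C].

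## 2. An operator on $H\otimes H$

For maps $a,b$ out of a coalgebra, write $(a,b)=(a\otimes b)\Delta$, and similarly $(a,b,c)$. Write $\{a,b\}=(a\otimes b)\delta$. A cocommutative coalgebra is *co-Poisson* if
$$\{a,b\}=-\{b,a\},\qquad \{(a,b),c\}=(a,\{b,c\})+(\{a,c\},b),\qquad \{\{a,b\},c\}+\text{cyclic}=0,$$
where the outputs of each term are put back in the order $a,b,c$. We call the last two identities Leibniz and Jacobi. As with Poisson algebras, tensor products of co-Poisson coalgebras are co-Poisson.

A *co-Poisson Hopf algebra* is a Hopf algebra with such a structure satisfying
$$\delta(xy)=\delta(x)\Delta(y)+\Delta(x)\delta(y).$$
This says that $m$ is a co-Poisson map. The axioms imply $\delta(1)=0$ and $(\varepsilon\otimes\mathrm{id})\delta=0$. Formulas with elements will abbreviate identities of morphisms, so our arguments hold in any linear symmetric monoidal category.

Write $H^n=H^{\otimes n}$. We denote its coproduct by $\Delta$ too, and let $H$ act on it diagonally by left multiplication. Since $H$ is a group object in cocommutative coalgebras, we may define maps by group notation. Let
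$$p_j(x_1,\dots,x_n)=x_1\cdots x_j,\qquad q(x_1,\dots,x_n)=(x_1^{-1}x_2,\dots,x_{n-1}^{-1}x_n).$$
The map $W=(p_1,\dots,p_n):H^n\to H^n$ has inverse $(p_1,q)$. It carries multiplication on the first factor to the diagonal action.

Consequently, every map $\varphi$ on $H^n$ that is *invariant*, meaning $\varphi(h\cdot u)=\varepsilon(h)\varphi(u)$, factors uniquely through $q:H^n\to H^{n-1}$. Explicitly, $\varphi=\varphi\iota q$, where $\iota=W(\eta\otimes\mathrm{id})$ is a section of $q$.

Since $W$ is invertible, we can define operators $r$ and $t$ on $H^2$ by
$$r(x_{(1)}\otimes x_{(2)}y)=\delta(x)(1\otimes y),\qquad t=r+\sigma r\sigma. \tag{1}$$
In particular, $r\Delta=\delta$ and $r(1\otimes y)=0$. Subscripts will indicate the factors on which an operator acts. On $H^n\otimes H^n$, primed indices refer to the second block.

**Lemma 1.**

- (a) *$t$ is $H$-linear, and $[t_{12},t_{13}+t_{23}]=0$.*
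- (b) *$t\Delta=0$, $(\varepsilon\otimes\mathrm{id})t=0$, and $(\Delta\otimes\mathrm{id})t=(t_{13}+t_{23})(\Delta\otimes\mathrm{id})$.*
- (c) *$(q\otimes q)\sum_k r_{jk'}=0$ for each $j$. Hence $(q\otimes q)\sum_{j,k}t_{jk'}=0$.*

*Proof.* Definition (1) says that $\{p_1,p_2\}=r\circ(p_1,p_2)$ on $H^2$. Precomposing with the co-Poisson map $(x_1,\dots,x_n)\mapsto(x_1\cdots x_j,\ x_{j+1}\cdots x_k)$ gives
$$\{p_j,p_k\}=r\circ(p_j,p_k)\qquad(j\le k). \tag{2}$$

(a) Replacing $x$ by $hx$ in (1) gives $r(h\cdot u)=h\cdot r(u)+\delta(h)u$. Since $\delta$ is antisymmetric, $t$ is $H$-linear.

By (2) and Leibniz, the Jacobi identity for $p_1,p_2,p_3$ reads
$$\big(r_{12}(r_{13}+r_{23})-r_{23}(r_{12}+r_{13})-r_{13}(r_{12}-r_{23})\big)W=0.$$
Thus $Y_{123}:=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]$ vanishes, and
$$[t_{12},t_{13}+t_{23}]=Y_{123}+Y_{213}-Y_{312}-Y_{321}=0.$$

(b) We have $t\Delta=\delta+\sigma\delta=0$. By (1), applying $\varepsilon$ to either output of $r$ gives zero. Expanding $\{(p_1,p_1),p_2\}$ and $\{p_1,(p_2,p_2)\}$ by Leibniz gives
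$$(\Delta\otimes\mathrm{id})r=(r_{13}+r_{23})(\Delta\otimes\mathrm{id}),\qquad(\mathrm{id}\otimes\Delta)r=(r_{12}+r_{13})(\mathrm{id}\otimes\Delta).$$
These imply the third identity.

(c) For $x\in H$ and $u\in H^n$, Leibniz and (1) give
$$\sum_k r_{1k'}(x_{(1)}\otimes x_{(2)}\cdot u)=\delta(x)\cdot(1\otimes u),$$
where the second leg of $\delta(x)$ acts diagonally on $u$. The map $\mathrm{id}\otimes q$ sends this to $(\mathrm{id}\otimes\varepsilon)\delta(x)\otimes q(u)=0$. Since $x\otimes u\mapsto x_{(1)}\otimes x_{(2)}\cdot u$ is invertible, the first claim follows. The second follows by also exchanging the blocks. ∎

## 3. Coalgebras from holonomy

In §§3–4 the scalars are complex, and maps are formal power series in $\hbar$.

### Holonomy and one estimate

On the space of $n$ distinct points of ℂ, consider the KZ form
$$\omega_n=\frac{\hbar}{2\pi i}\sum_{j<k}t_{jk}\,\alpha_{jk},\qquad \alpha_{jk}=d\log(z_j-z_k).$$
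It is closed. Also $\omega_n\wedge\omega_n=0$, by Lemma 1(a) and the identity $\alpha_{jk}\wedge\alpha_{kl}+\alpha_{kl}\wedge\alpha_{lj}+\alpha_{lj}\wedge\alpha_{jk}=0$. So the holonomy along a path,
$$\mathrm{Hol}=\sum_{d\ge0}\ \int_{s_1>\dots>s_d}\omega_n(s_1)\cdots\omega_n(s_d),$$
depends only on its homotopy class. By Lemma 1(a,b), holonomy is $H$-linear and fixes $1^{\otimes n}$, and applying $\varepsilon$ to a factor amounts to deleting the corresponding point.

Each coefficient of $\mathrm{Hol}$ lies in a fixed finite-dimensional space, spanned by words in the $t_{jk}$. All our analysis therefore concerns scalar integrals.

Let $\rho\to0^+$. Write $F\approx G$ if each $\hbar$-coefficient of $F-G$ is $O(\rho|\log\rho|^N)$ for some $N$. Along every path used below, the forms $\alpha_{jk}$ have $L^1$-norm $O(|\log\rho|)$. An iterated integral is multilinear in its forms and bounded by the product of their $L^1$-norms. Hence composing with these holonomies preserves $\approx$, and:

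> **(E)** Changing the scalar forms by $O(\rho)$ in $L^1$-norm leaves the holonomy unchanged up to $\approx$.

### The coproduct

Fix real points $z=(z_1<\dots<z_n)$. We double this configuration and move the second copy vertically to infinity. The pullback of $\omega_{2n}$ under $w\mapsto(z,z+w)$ is
$$\Omega(w)=\frac{\hbar}{2\pi i}\sum_{j,k}t_{jk'}\,\frac{dw}{w+z_k-z_j}.$$
Its poles are simple. The residue at $0$ is a multiple of $\sum_jt_{jj'}$, which kills the image of $\Delta$ by Lemma 1(b). The residue at $\infty$ is a multiple of $\sum_{j,k}t_{jk'}$, which is killed by $q\otimes q$ by Lemma 1(c).

Consider a path near one of these two poles, of length $O(\rho)$ in the local coordinate $w$ or $1/w$. By (E), we may replace $\Omega$ along it by its polar part. Thus
$$\mathrm{Hol}\circ\Delta\approx\Delta\quad\text{near }0,\qquad(q\otimes q)\circ\mathrm{Hol}\approx q\otimes q\quad\text{near }\infty. \tag{3}$$

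For $a,b>0$, let $U_a^b$ be the holonomy of $\Omega$ along the segment from $ia$ to $ib$, and put $D(a,b)=(q\otimes q)U_a^b\Delta$. By (3), $D(a,b)\approx D(\rho,1/\rho)$ uniformly for $a,1/b\in[\rho^2,\rho]$. Summing these errors over $\rho,\rho^2,\rho^4,\dots$ shows that $D(\rho,1/\rho)$ converges, and that all these $D(a,b)$ are $\approx$ the limit.

The limit is an invariant map. So we can define $\Delta_z:H^{n-1}\to H^{n-1}\otimes H^{n-1}$ by
$$\boxed{\ \Delta_z\,q=\lim_{\rho\to0}\ (q\otimes q)\,U_\rho^{1/\rho}\,\Delta.\ } \tag{4}$$
We have $\Delta_z=\Delta+O(\hbar)$. The usual counit is a counit for $\Delta_z$, since applying it to either block kills $\Omega$. Let $B(z)$ denote $H^{n-1}$ with this coproduct.

For a nonempty $J\subset\{1,\dots,n\}$, apply $\varepsilon$ to the factors of $H^n$ outside $J$. This is $H$-linear, so it descends through $q$ to a *deletion map* $g_J:B(z)\to B((z_j)_{j\in J})$. Since $\varepsilon$ deletes points, $g_J$ respects coproducts and counits.

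**Lemma 2.**

- (a) *$\Delta_z$ is coassociative.*
- (b) *Holonomy from $z$ to $\tilde z$ within the convex set $\{z_1<\dots<z_n\}$ induces a coalgebra isomorphism $B(z)\to B(\tilde z)$.*
- (c) *For $n=3$, $(g_{12}\otimes g_{23})\Delta_z=(g_{12}\otimes g_{23})\,\sigma\Delta_z$.*

*Proof.* (a) Use three copies $(z-is,\ z,\ z+is')$, with $s,s'>0$. With superscripts labelling blocks, the KZ form on this quadrant is
$$\Omega^{12}(is)+\Omega^{23}(is')+\Omega^{13}(is+is').$$
Put $\Delta^{(3)}=(\mathrm{id}\otimes\Delta)\Delta$. We compute $q^{\otimes3}\,\mathrm{Hol}\,\Delta^{(3)}$ along the broken line
$$(\rho,\rho^2)\longrightarrow(\rho^{-2},\rho^2)\longrightarrow(\rho^{-2},\rho^{-1}).$$

On the first leg, replace $\Omega^{13}(is+i\rho^2)$ by $\Omega^{13}(is)$. The error in each scalar form is at most $\int_\rho^\infty\rho^2s^{-2}ds=\rho$. By Lemma 1(b), the resulting form satisfies $(\Omega^{12}+\Omega^{13})(\mathrm{id}\otimes\Delta)=(\mathrm{id}\otimes\Delta)\Omega$.

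On the second leg, drop $\Omega^{13}$. The error is at most $\rho^2\cdot\rho^{-1}=\rho$. By (E),
$$q^{\otimes3}\,\mathrm{Hol}\,\Delta^{(3)}\approx\big(q\otimes D(\rho^2,\rho^{-1})\big)\,U_\rho^{1/\rho^2}\Delta\approx(\mathrm{id}\otimes\Delta_z)\Delta_z\,q.$$
The mirror path, with $s$ and $s'$ exchanged, gives $(\Delta_z\otimes\mathrm{id})\Delta_z\,q$.

Join the two initial points by a segment, and likewise the two final points. On both segments $s+s'$ is constant, so $\Omega^{13}$ vanishes. As in (3), we may replace $\Omega^{12}$ and $\Omega^{23}$ there by their polar parts. These kill $\Delta^{(3)}$ on the initial segment and are killed by $q^{\otimes3}$ on the final one. So the segments contribute nothing, and homotopy invariance in the quadrant proves (a).

(b) Let $T$ be the holonomy of $\omega_n$ along the segment from $z$ to $\tilde z$. Consider the rectangle of configurations $(y,y+is)$, with $y$ on this segment and $\rho\le s\le1/\rho$.

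On the side $s=\rho$, (E) lets us replace the KZ form by
$$\frac{\hbar}{2\pi i}\sum_{j<k}(t_{jk}+t_{jk'}+t_{j'k}+t_{j'k'})\,d\log(y_j-y_k).$$
By Lemma 1(b), this gives $\mathrm{Hol}\circ\Delta\approx\Delta T$. On the side $s=1/\rho$, the terms joining the two blocks are $O(\rho)$, so $\mathrm{Hol}\approx T\otimes T$.

Let $U$ and $\tilde U$ be the holonomies along the sides $y=z$ and $y=\tilde z$. Homotopy invariance gives $(T\otimes T)U\Delta\approx\tilde U\Delta T$. Now apply $q\otimes q$ and let $\rho\to0$. Finally, $T$ is invertible and preserves the counit.

(c) Exchanging the two copies and translating replaces $w$ by $-w$. So $\sigma\Delta_z$ is given by (4) with the path from $-i\rho$ to $-i/\rho$. By (3), we may attach the semicircles of radii $\rho$ and $1/\rho$ in the right half-plane. This gives a second path from $i\rho$ to $i/\rho$.

After the deletions, only the terms $t_{jk'}$ with $j\le2\le k$ remain in $\Omega$. Their poles $z_j-z_k$ lie in $(-\infty,0]$. The two paths are homotopic in $\mathbb C\setminus(-\infty,0]$, which proves (c). ∎

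## 4. The Hopf algebra

Use Lemma 2(b) to identify every $B(z)$ with $B_n=B(1,\dots,n)$. Deletion commutes with holonomy. We therefore obtain coalgebra maps $g_J:B_n\to B_{|J|}$ that compose as deletions do.

Let $A=B_2$, which is $H$ with a deformed coproduct $\Delta_\hbar$. In this section, tuples of maps are formed with the deformed coproducts.

**Product.** Modulo $\hbar$, the map $g_{j,j+1}$ is the $j$th projection $H^{n-1}\to H$, and $g_{13}:B_3\to A$ is $m$. Hence
$$\tau_n=(g_{12},g_{23},\dots,g_{n-1,n}):B_n\to A^{\otimes(n-1)}$$
equals $\mathrm{id}+O(\hbar)$ and is invertible. Define
$$m_\hbar=g_{13}\,\tau_3^{-1}=m+O(\hbar).$$

**Associativity.** By definition, $m_\hbar(g_{12},g_{23})=g_{13}$ on $B_3$. Precomposing with $g_{jkl}$ gives $m_\hbar(g_{jk},g_{kl})=g_{jl}$ on $B_4$, for $j<k<l$. Therefore
$$m_\hbar(m_\hbar\otimes\mathrm{id})\tau_4=m_\hbar(g_{13},g_{34})=g_{14}=m_\hbar(g_{12},g_{24})=m_\hbar(\mathrm{id}\otimes m_\hbar)\tau_4.$$

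**Compatibility.** By Lemma 2(c),
$$\Delta_{A\otimes A}\,\tau_3=\sigma_{23}(g_{12},g_{12},g_{23},g_{23})=(g_{12},g_{23},g_{12},g_{23})=(\tau_3,\tau_3).$$
Also $\tau_3$ preserves counits. So $\tau_3$ is a coalgebra map, and hence so is $m_\hbar$.

**Unit.** Holonomy fixes $1^{\otimes n}$, so $\Delta_\hbar(1)=1\otimes1$ and $m_\hbar(1\otimes1)=1$. Left and right multiplication by $1$ are thus idempotent operators of the form $\mathrm{id}+O(\hbar)$. Being invertible, they equal the identity.

**Antipode.** Let $*$ be the deformed convolution product. The series
$$S_\hbar=S*\sum_{k\ge0}(\eta\varepsilon-\mathrm{id}*S)^{*k}$$
converges $\hbar$-adically and is a right inverse of $\mathrm{id}$. A left inverse exists in the same way, so $S_\hbar$ is an antipode.

**Classical limit.** Take $z=(1,2)$ and put $X=(q\otimes q)t_{21'}\Delta$. By Lemma 1(b,c), $t_{11'}$ and $t_{22'}$ kill $\Delta$, and $(q\otimes q)t_{12'}\Delta=-X$. So the coefficient of $\hbar$ in (4) is
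$$\frac{X}{2\pi i}\int_0^{i\infty}\Big(\frac1{w-1}-\frac1{w+1}\Big)dw=-\frac X2 .$$
We evaluate this on $1\otimes x$, noting that $q(1\otimes x)=x$. Put $v=(1\otimes x_{(1)})\otimes(1\otimes x_{(2)})$. Then $r_{1'2}v=0$, because $r(1\otimes y)=0$. Lemma 1(c) and $r\Delta=\delta$ give
$$X(1\otimes x)=(q\otimes q)r_{21'}v=-(q\otimes q)r_{22'}v=-\delta(x).$$
Hence $\Delta_\hbar=\Delta+\frac\hbar2\delta+O(\hbar^2)$.

**Degrees and shapes.** The monomial $r(x\otimes y)=\delta(x_{(1)})(1\otimes S(x_{(2)})y)$ contains one $\delta$ and has the shape of the identity. So the $\hbar^d$-coefficient of any holonomy has degree $d$ in $\delta$ and the shape of the identity.

The maps $\Delta_z$ and $g_J$ are obtained by inserting holonomies into monomials, namely $(q\otimes q)\Delta\iota$ and the undeformed deletions. So all their coefficients have the shapes of their constant terms. This property passes to composites, tensor products and the geometric series for $\tau_3^{-1}$ and $S_\hbar$.

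This proves Theorem B with complex coefficients in place of rational ones.

## 5. From ℂ to ℚ

Let $\mathsf H$ and $\mathsf P$ be the ℚ-linear props of Hopf algebras and of co-Poisson Hopf algebras. Their elements are rational combinations of monomials, modulo the respective axioms. All terms of any one axiom have the same shape, so both props are direct sums over shapes.

Grade $\mathsf P=\bigoplus_d\mathsf P_d$ by the number of $\delta$'s. Filter $\mathsf H$ by the powers of the ideal $I$ generated by $c=\Delta-\sigma\Delta$. These powers also decompose by shape.

Like the commutator in an associative algebra, $c$ satisfies antisymmetry, Leibniz and Jacobi. Moreover,
$$c(xy)=c(x)\Delta(y)+(\sigma\Delta(x))\,c(y).$$
So $\delta\mapsto c$ defines a surjective morphism of graded props
$$\phi:\mathsf P\to\operatorname{gr}\mathsf H=\bigoplus_dI^d/I^{d+1}.$$

Apply §4 to the generating object of $\mathsf P\otimes\mathbb C$. This gives a shape-preserving morphism
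$$Q:\mathsf H\to\prod_d\hbar^d\,(\mathsf P_d\otimes\mathbb C),\qquad Q(c)=\hbar\delta+O(\hbar^2).$$
The composite $(\operatorname{gr}Q)\phi$ is the inclusion $\mathsf P\subset\mathsf P\otimes\mathbb C$, as one sees on generators. Hence $\phi$ is bijective, and for every $N$ the map $Q$ induces an isomorphism
$$(\mathsf H/I^N)\otimes\mathbb C\ \cong\ \bigoplus_{d<N}\hbar^d\,(\mathsf P_d\otimes\mathbb C).$$

Transport $\hbar\,\partial/\partial\hbar$ through this isomorphism. The resulting operator $E$ has the following properties:

- it is a derivation for composition and tensor product;
- it kills permutations, $\eta$ and $\varepsilon$, and preserves shapes;
- it preserves the filtration and acts on the $d$th graded piece as multiplication by $d$.

Choose a ℚ-linear map $\lambda:\mathbb C\to\mathbb Q$ with $\lambda(1)=1$, and define
$$E'(a)=(\mathrm{id}\otimes\lambda)E(a\otimes1)\qquad(a\in\mathsf H/I^N).$$
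Then $E'$ has the same three properties, because they are affine-linear conditions with rational coefficients. For example, $\mathrm{id}\otimes\lambda$ turns $E(ab)=E(a)b+aE(b)$, for $a,b\in\mathsf H/I^N$, into the same identity for $E'$.

By the third property, $\prod_{d<N}(E'-d)=0$. So $\mathsf H/I^N$ is the direct sum of the eigenspaces of $E'$, and the $d$-eigenspace maps isomorphically onto $I^d/I^{d+1}\cong\mathsf P_d$. By the first property, eigenvalues add under composition and tensor product. These decompositions are compatible as $N$ varies. They therefore define a morphism of props
$$Q':\mathsf H\to\prod_d\hbar^d\,\mathsf P_d$$
with $\operatorname{gr}Q'=\phi^{-1}$. In particular, $Q'(c)=\hbar\delta+O(\hbar^2)$. By the second property, $Q'$ preserves shapes and fixes $\eta$ and $\varepsilon$. The series $Q'(m)$, $Q'(\Delta)$, $Q'(S)$ prove Theorem B. ∎

## 6. Proof of Theorem A

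**The co-Poisson structure.** For completeness, we check that $H=U(\mathfrak a)\rtimes\Gamma$ is co-Poisson. Let $\nu$ be a scalar variable with $\nu^2=0$. Define $\Delta+\nu\delta$ on generators, using the given cobracket on $\mathfrak a$ and $\delta(\gamma)=-f_\gamma(\gamma\otimes\gamma)$. It respects the relations of $U(\mathfrak a)$ by the cocycle condition, the relations $\gamma x=\theta_\gamma(x)\gamma$ by (i), and those of $\Gamma$ by (ii). So $\delta$ extends to a derivation along $\Delta$.

The defects of antisymmetry and Leibniz are derivations. They vanish on generators because $\delta(\mathfrak a)$ and the $f_\gamma$ lie in $\wedge^2\mathfrak a$.

For Jacobi, let $d_{jk}(x)\in H^3$ have $\delta(x_{(1)})$ in positions $j,k$ and $x_{(2)}$ in the remaining position. The cross terms in $(\delta\otimes\mathrm{id})\delta(xy)$ are
$$(d_{23}-d_{31})(x)\,d_{12}(y)+d_{12}(x)\,(d_{23}-d_{31})(y),$$
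and their cyclic sum is zero. So the Jacobi defect is a derivation too. It vanishes on $\mathfrak a$ by hypothesis and on $\Gamma$ by (iii).

**Grading and functoriality.** Apply Theorem B to $H$. A monomial of shape $(w_1,\dots,w_l)$ maps $H_{\gamma_1}\otimes\dots\otimes H_{\gamma_n}$ into $\bigotimes_jH_{w_j(\gamma_1,\dots,\gamma_n)}$, because each structure map does. The shapes of $m_\hbar$ and $\Delta_\hbar$ are $(x,y)\mapsto xy$ and $x\mapsto(x,x)$. This gives the required grading.

A morphism $(\Gamma,\mathfrak a)\to(\Gamma',\mathfrak a')$ induces a map of co-Poisson Hopf algebras compatible with the gradings. That map commutes with every monomial, so it is a morphism of the quantizations.

**The prop version.** Let $\mathfrak a$ be the generating object of the prop $\mathrm{LBA}_\Gamma$ of Γ-Lie bialgebras, with direct sums and images of idempotents adjoined. The Poincaré–Birkhoff–Witt formulas realize $U(\mathfrak a)$ on $\mathrm{Sym}(\mathfrak a)$. The preceding argument then applies to $H=\bigoplus_\gamma\mathrm{Sym}(\mathfrak a)\gamma$.

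Give the cobracket and the $f_\gamma$ degree one, and the other generators degree zero. The coefficients of $\hbar^d$ then have degree $d$, so we may set $\hbar=1$ in the degree completion $\mathbf{LBA}_\Gamma$. This gives a prop morphism
$$\mathrm{Bialg}_\Gamma\to\mathrm{Sym}(\mathbf{LBA}_\Gamma)^\Gamma$$
as in [EH2, §5.2]. It is compatible with homomorphisms $\Gamma\to\Gamma'$, since the series of Theorem B do not depend on $\Gamma$. ∎

Our counit is the usual one, with $\varepsilon(\gamma)=1$. The factor $\delta_{\gamma,e}$ printed in the counit in [EH2, §5] should be omitted, as the counit axiom on $H_\gamma$ shows.

**Remark (a prescribed associator).** In [EH2] there is a quantization functor for each associator $\Phi$. Lemma 1 also gives such a family, if one quotes [S]. Take the linear category of tensor powers of $H$, with morphisms generated by $\sigma,\Delta,\varepsilon,t$.

In the terminology of [S, §4], Lemma 1 says that $-t$ is an infinitesimal braiding, $H$ is i-cocommutative, and the coinvariants functor is i-braided. This functor is $H$-adapted, since the maps required to be invertible are identities in the coordinates $q$. So [S, Theorem 1 and Proposition 2] gives a Hopf deformation of $H$ for each $\Phi$. Its classical limit and shapes are computed as in §4. The proof above does not use this remark.
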